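\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[authoryear]{natbib}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\nt}{\lfloor nt\rfloor}

\begin{document}

\title{A short proof of the limit theorem for Hankel determinants
of random moment sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(m_1,\ldots,m_{2n})$ be uniformly distributed on the $2n$th moment space
of the interval $[0,1]$. Dette and Tomecki showed that the process
$\{\log\det(m_{i+j})_{i,j=0}^{\nt}\}_{t\in[0,1]}$, centered and scaled, has a
Gaussian limit in the uniform topology. We give a short proof of this theorem.
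Up to a uniform error of order $\log n$, the log-determinant process differs
from that of the arcsine distribution by a fixed bounded linear transform of a
random walk with independent $\chi^2_1$ steps. The result therefore follows
from Donsker's theorem.
\end{abstract}

\section{Introduction} \label{sec1}

Hankel determinants describe the moment spaces of an interval, and their size
indicates how far a moment vector lies from the boundary. Let
$\mathcal{P}([0,1])$ be the set of probability measures on $[0,1]$, and write
\[
\mathcal{M}_n([0,1])=\Big\{(m_1,\ldots,m_n)\ \Big|\
m_k=\int_0^1x^k\,\mu(dx),\ \mu\in\mathcal{P}([0,1])\Big\}
\]
for the $n$th moment space. The study of a uniformly distributed point of this
convex body goes back to \cite{cks1993}, who found Gaussian fluctuations of its
first coordinates around the moments of the arcsine distribution. Large
deviations were obtained by \cite{gamloz2004}, and other intervals and
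distributions were treated by \cite{detnag2012} and \cite{dtv2018}.
\cite{detgam2007} considered the range of the moment of order $\nt$ as a process
in $t$ and obtained a functional of Brownian motion in the limit.

This note concerns the main result of \cite{dettom2017a}, a functional limit
theorem for the log-determinants of the matrices
$\underline{H}_{2k}=(m_{i+j})_{i,j=0}^k$, where $m_0=1$ and
$(m_1,\ldots,m_{2n})$ is uniform on $\mathcal{M}_{2n}([0,1])$. For the largest
of these matrices it gives
\[
\frac{2}{\sqrt n}\Big\{\log\det\underline{H}_{2n}
-\log\det\underline{H}^0_{2n}+\frac n2\Big\}\xrightarrow{d}\mathcal{N}(0,1),
\]
where $\underline{H}^0_{2k}$ is the Hankel matrix of the arcsine distribution.
The original proof writes the process as a weighted sum over a triangular array
of logarithms of Beta variables. It needs expansions of their means and
variances and bounds on their fourth moments. It then treats separately the
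existence of the limit, the covariances, the finite dimensional distributions,
the modulus of continuity, the centering and two remainder processes. For block
Hankel matrices \cite{dettom2017b} formulated a general criterion of the same
type, which they combined with estimates for cumulants and polygamma functions.

We start from the same Beta variables, but replace them at once by independent
\emph{identically distributed} variables. The tool is a quantile inequality of
\cite{wallace1959}, originally stated for Student's distribution. The error of
this replacement and all discretization errors are covered by one pathwise
inequality, valid on the whole interval $[0,1]$. The main term is the image of
a random walk under a linear contraction of $C([0,1])$ which does not depend on
$n$, and the centering and the limit process can be read off from it. No
asymptotic expansion and no tightness estimate is needed. The only limit theorem
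used is Donsker's theorem for i.i.d.\ summands. Quantile coupling and the
passage from partial sums to weighted sums by a continuous map are standard
devices; our contribution is the reduction of the Hankel determinant process to
this setting.

Section \ref{sec2} recalls the classical facts about canonical moments from
which both proofs start. The theorem is stated and proved in Section
\ref{sec3}, and the Appendix contains a proof of the quantile inequality.

\section{Some facts about moment spaces} \label{sec2}

\subsection{Canonical moments}

Let $(m_1,\ldots,m_{2n})$ be an interior point of $\mathcal{M}_{2n}([0,1])$.
Denote by $m_i^-$ and $m_i^+$ the smallest and the largest $i$th moment of a
measure in $\mathcal{P}([0,1])$ with first moments $m_1,\ldots,m_{i-1}$, and put
\[
p_i=\frac{m_i-m_i^-}{m_i^+-m_i^-},\qquad q_i=1-p_i;\qquad i=1,\ldots,2n.
\]
The canonical moments $p_1,\ldots,p_{2n}$ map the interior of the moment space
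bijectively onto $(0,1)^{2n}$, and for the arcsine distribution they all equal
$1/2$. We use the two classical identities
\begin{equation}\label{classical}
m_i^+-m_i^-=\prod_{l<i}p_lq_l,\qquad
\det\underline{H}_{2j}=(m_{2j}-m_{2j}^-)\det\underline{H}_{2j-2}.
\end{equation}
The first is due to \cite{skibinsky1967} [see Chapter 1 of \cite{dettstud1997}
for all these facts]. They give
$\det\underline{H}_{2j}/\det\underline{H}_{2j-2}=p_{2j}\prod_{i<2j}p_iq_i$. We
divide by the same expression for the arcsine distribution, take logarithms and
sum over $j\le k$. With $x_+=\max\{x,0\}$ and
\[
Y_i=-\log(4p_iq_i)\ge0
\]
the result is, for $k=0,\ldots,n$,
\begin{equation}\label{logdet}
\log\det\underline{H}_{2k}-\log\det\underline{H}^0_{2k}
=\sum_{j=1}^k\log(2p_{2j})
-\sum_{i=1}^{2n}\big(k-\lfloor i/2\rfloor\big)_+Y_i .
\end{equation}

\subsection{The uniform distribution}

A uniformly distributed point of $\mathcal{M}_{2n}([0,1])$ is almost surely an
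interior point. By \eqref{classical} we have $m_i=m_i^-+p_i\prod_{l<i}p_lq_l$,
where $m_i^-$ depends only on $p_1,\ldots,p_{i-1}$. This change of variables is
triangular with Jacobian $\prod_{i=1}^{2n}(p_iq_i)^{2n-i}$. Hence, as observed
by \cite{cks1993}, the canonical moments are independent and Beta distributed,
\begin{equation}\label{beta}
p_i\sim\beta(a_i,a_i),\qquad a_i=2n-i+1 .
\end{equation}
Here $\beta(a,a)$ has a density proportional to $(x(1-x))^{a-1}$ on $(0,1)$. The
dependence of these variables on $n$ is suppressed in the notation.

\section{Weak convergence of the determinant process} \label{sec3}

We write $D_{n,2k}=\log\det\underline{H}_{2k}$ and
$D^0_{n,2k}=\log\det\underline{H}^0_{2k}=-k(2k+1)\log2$. The arrow
$\Longrightarrow$ stands for weak convergence in the space $l^\infty([0,1])$ of
bounded functions with the norm $\|\cdot\|_\infty$, and $0\log0=0$. The
following result is Theorem 3.2 of \cite{dettom2017a}.

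\begin{thm}\label{main}
If $(m_1,\ldots,m_{2n})$ is uniformly distributed on
$\mathcal{M}_{2n}([0,1])$ and $r(t)=t+(1-t)\log(1-t)$, then
\[
\{\mathcal{G}_n(t)\}_{t\in[0,1]}:=\frac2{\sqrt n}
\Big\{D_{n,2\nt}-D^0_{n,2\nt}+\frac n2r(t)\Big\}_{t\in[0,1]}
\Longrightarrow\{\mathcal{G}(t)\}_{t\in[0,1]} .
\]
The limit is a centered Gaussian process with continuous paths and covariance
\begin{equation}\label{kernel}
f(s,t)=\int_0^{s\wedge t}\frac{(t-x)(s-x)}{(1-x)^2}\,dx
=(s\wedge t)(2-s\vee t)-(s+t-2)\log(1-s\wedge t).
\end{equation}
\end{thm}

\noindent{\bf Proof:} By \eqref{beta} and Lemma \ref{quantile} in the Appendix
there are independent $\chi^2_1$-distributed variables $\xi_1,\ldots,\xi_{2n}$
such that
\begin{equation}\label{coupling}
(2a_i-1)Y_i\le\xi_i\le2a_iY_i .
\end{equation}
In particular $\E[Y_i]\le1/a_i$, and the sum $V_n=Y_1+\dots+Y_{2n}$ satisfies
\begin{equation}\label{meanV}
\E[V_n]\le1+\log(2n).
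\end{equation}
Let $\xi(x)=\xi_i$ for $x\in I_i=[\frac{i-1}{2n},\frac i{2n})$, and define the
weights
\[
w_t(x)=\frac{(t-x)_+}{1-x}\in[0,1];\qquad t\in[0,1],\ x\in[0,1).
\]
Since $w_t(x)=1-(1-t)/(1-x)$ for $x<t$, direct integration shows that
$\int_0^1w_t(x)\,dx=r(t)$ and that $\int_0^1w_s(x)w_t(x)\,dx$ equals both
expressions in \eqref{kernel}. Thus \eqref{logdet} yields the decomposition
\[
\mathcal{G}_n=S_n+\frac2{\sqrt n}(R_n+T_n),
\]
where
\begin{align*}
S_n(t)&=\sqrt n\int_0^1w_t(x)\big(1-\xi(x)\big)\,dx,\\
R_n(t)&=\frac n2\int_0^1w_t(x)\xi(x)\,dx
-\sum_{i=1}^{2n}\big(\nt-\lfloor i/2\rfloor\big)_+Y_i,\\
T_n(t)&=\sum_{j=1}^{\nt}\log(2p_{2j}).
\end{align*}
We will show that
\begin{align}
&S_n\Longrightarrow\mathcal{G},\label{ass1}\\
&\|R_n\|_\infty\le2V_n,\label{ass2}\\
&\E\|T_n\|_\infty\le\E[V_n]+2.\label{ass3}
\end{align}
By \eqref{meanV} the last two assertions give
\begin{equation}\label{error}
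\E\|\mathcal{G}_n-S_n\|_\infty\le\frac{10+6\log(2n)}{\sqrt n},
\end{equation}
so that the theorem follows from \eqref{ass1} and Slutsky's lemma.

\medskip

{\it Proof of \eqref{ass1}.} The function
$W_n(x)=\sqrt n\int_0^x(1-\xi(u))\,du$ is the polygon which takes the value
$(4n)^{-1/2}\sum_{i\le j}(1-\xi_i)$ at the point $j/(2n)$. The $2n$ summands
are i.i.d.\ with mean $0$ and variance $2$, and their law does not depend on
$n$. By Donsker's theorem [Theorem 8.2 in \cite{bill1999}], $W_n$ converges
weakly in $C([0,1])$ to a standard Brownian motion $B$. Consider the linear map
\[
(Ag)(t)=\int_0^1g\big(w_t(u)\big)\,du .
\]
It sends $C([0,1])$ into itself by dominated convergence, and
$\|Ag\|_\infty\le\|g\|_\infty$. Hence $AW_n\Longrightarrow AB$, and $AB$ is a
centered Gaussian process with continuous paths.

It remains to identify $AW_n$ and the covariance of $AB$. For $x,u\in(0,1)$ the
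inequality $x<w_t(u)$ means $(1-x)(1-u)>1-t$, which is symmetric in $x$ and
$u$. Therefore $\int_0^1I\{x<w_t(u)\}\,du=w_t(x)$, and Fubini's theorem gives
\[
(AW_n)(t)=\int_0^1\!\!\int_0^1I\{x<w_t(u)\}\,W_n'(x)\,dx\,du
=\int_0^1w_t(x)W_n'(x)\,dx=S_n(t).
\]
In the same way, as $\E[B(y)B(z)]=\int_0^1I\{x<y\}I\{x<z\}\,dx$,
\[
\E\big[(AB)(s)(AB)(t)\big]=\int_0^1w_s(x)w_t(x)\,dx=f(s,t).
\]

{\it Proof of \eqref{ass2}.} Let $x\in I_i$. By \eqref{coupling}, both $\xi_i$
and $4n(1-x)Y_i$ lie between $(2a_i-2)Y_i$ and $2a_iY_i$. Multiplying their
difference by $w_t(x)/4$ we get
\[
\big|\tfrac14w_t(x)\xi_i-(nt-nx)_+Y_i\big|\le\tfrac12Y_i .
\]
Since $|nt-\nt|\le1$ and $|nx-\lfloor i/2\rfloor|\le\frac12$, it follows that
for every $t\in[0,1]$
\[
\big|\tfrac14w_t(x)\xi_i-\big(\nt-\lfloor i/2\rfloor\big)_+Y_i\big|\le2Y_i .
\]
Averaging over $x\in I_i$ and summing over $i$ proves \eqref{ass2}.

\medskip

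{\it Proof of \eqref{ass3}.} By \eqref{beta} the products
$M_k=\prod_{j\le k}2p_{2j}$ and $M_k'=\prod_{j\le k}2q_{2j}$ are positive
martingales with mean $1$ for the same filtration. Put
$K=\max_{0\le k\le n}\log(M_k+M_k')$. Doob's maximal inequality gives
$\PP(K>y)\le2e^{-y}$, so $\E[K]\le2$. Now \eqref{ass3} follows from
$T_n(t)=\log M_{\nt}$ and
\[
\log M_k\le K,\qquad
-\log M_k=\log M_k'+\sum_{j\le k}Y_{2j}\le K+V_n .
\]
The theorem is proved. \hfill$\Box$

\bigskip

\begin{rem}
The proof also provides a rate of convergence. Let $X_1,X_2,\ldots$ be i.i.d.\
with mean $0$, variance $1$ and a moment generating function which is finite
near $0$. By \cite{kmt1976} they can be realized together with a Brownian motion
$\tilde B$ such that, for some constant $C$ and all $N\ge1$, $y>0$,
\[
\PP\Big(\max_{j\le N}|X_1+\dots+X_j-\tilde B(j)|>C\log N+y\Big)\le Ce^{-y/C}.
\]
Take $X_i=(1-\xi_i)/\sqrt2$, $N=2n$ and $B(x)=\tilde B(2nx)/\sqrt{2n}$, and
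recover $p_i$ from $\xi_i$ by choosing the signs of $p_i-\frac12$ with
independent fair coins. The uniform distance between $B$ and its polygon on the
grid $j/(2n)$ has mean $O(\sqrt{\log n/n})$, and so
$\E\|W_n-B\|_\infty=O(\log n/\sqrt n)$. As $A$ is a contraction, \eqref{error}
shows that for this coupling
\[
\E\|\mathcal{G}_n-AB\|_\infty=O\Big(\frac{\log n}{\sqrt n}\Big).
\]
\end{rem}

\begin{rem}
We have not considered the unbounded moment spaces or the large deviations
studied by \cite{dettom2017a}. On the scale of large deviations the last
canonical moment cannot be neglected at $t=1$. Indeed, by \eqref{logdet} we have
$D_{n,2n}-D^0_{n,2n}=\log(2p_{2n})+Q_n$, where $p_{2n}$ is uniform on $(0,1)$
and independent of $Q_n$. Theorem \ref{main} implies $\PP(Q_n\le0)\to1$, whence
for $x>0$
\[
\PP\Big(-\frac1n\big(D_{n,2n}-D^0_{n,2n}\big)\ge x\Big)
\ge\Big(\frac12-o(1)\Big)e^{-nx}.
\]
The rate function $2x-1-\log(2x)$ stated in Corollary 4.7 of the arXiv version
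of that paper exceeds $x$ for $x\ge3$, and so it needs a correction for large
$x$. This has no effect on the weak convergence.
\end{rem}

\appendix
\section{An auxiliary result}

If $p\sim\beta(a,a)$, then $-\log(4p(1-p))$ has the law of $\log(1+\tau^2/(2a))$,
where $\tau$ follows Student's distribution with $2a$ degrees of freedom. In
these terms the next lemma is a version of the bounds of \cite{wallace1959}. We
include a direct proof.

\begin{lem}\label{quantile}
Let $p\sim\beta(a,a)$ with $a\ge1$, and put $Y=-\log(4p(1-p))$. There is a
strictly increasing function $\xi$ of $Y$ which is $\chi^2_1$-distributed and
satisfies
\[
(2a-1)Y\le\xi\le2aY .
\]
\end{lem}

\noindent{\it Proof:} Let $F$ and $G$ be the distribution functions of $Y$ and
of $\chi_1^2$, so that $\xi=G^{-1}(F(Y))\sim\chi^2_1$. The substitution
$p=\frac12(1\pm\sqrt{1-e^{-y}})$ shows that $F$ has a density proportional to
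$e^{-ay}(1-e^{-y})^{-1/2}$ on $(0,\infty)$. The distribution function
$y\mapsto G(cy)$ has a density proportional to $y^{-1/2}e^{-cy/2}$. For $c=2a$
and $c=2a-1$, the ratio of the first density to the second is a constant
multiple of
\[
\Big(\frac y{1-e^{-y}}\Big)^{1/2}\qquad\text{and}\qquad
\Big(\frac y{e^y-1}\Big)^{1/2},
\]
respectively. The first function increases and the second decreases. Thus the
derivative of $F(y)-G(cy)$ changes its sign once, from $-$ to $+$ in the first
case and from $+$ to $-$ in the second. Since $F(y)-G(cy)$ vanishes at $0$ and
at $\infty$, we obtain
\[
G\big((2a-1)y\big)\le F(y)\le G(2ay),\qquad y\ge0 .
\]
Now put $y=Y$ and apply $G^{-1}$. \hfill$\Box$

\end{document}
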